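\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{sing\,supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\title[$P$-convex subsets of $\R^2$ are strongly $P$-convex]{A short proof that $P$-convex subsets of $\R^2$ are strongly $P$-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Malgrange and H\"ormander, surjectivity of a constant coefficient operator $P(D)$ on $C^\infty(\Omega)$ and on $\mathscr{D}'(\Omega)$ amounts to $P$-convexity and to strong $P$-convexity of $\Omega$, respectively. Tr\`eves conjectured, and Kalmes proved, that the two conditions agree for open subsets of the plane. We give a short proof which needs neither localizations at infinity nor the theory of continuation of differentiability. A Puiseux expansion and one shift of contour take their place.
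\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\CC[X_1,\ldots,X_d]$ and let $\Omega\subset\R^d$ be open. Malgrange \cite{Malgrange} proved that $P(D)$ maps $C^\infty(\Omega)$ onto itself exactly when $\Omega$ is {\it $P$-convex for supports}, or briefly $P$-convex. This means that each compact $K\subset\Omega$ admits a compact $L\subset\Omega$ such that
\[u\in\mathscr{E}'(\Omega),\quad\supp P(-D)u\subset K\quad\Longrightarrow\quad\supp u\subset L.\]

Writing $\singsupp$ for $\supp$ on both sides, one obtains the definition of {\it $P$-convexity for singular supports}. Sets with both properties are called {\it strongly $P$-convex}, and by H\"ormander \cite{Hoermander1} they are the sets for which $P(D)$ maps $\mathscr{D}'(\Omega)$ onto itself.

For $d>2$ the first property does not imply the second. That it does for $d=2$ was conjectured by Tr\`eves \cite[p.\ 389, Problem 2]{Treves} and established by Kalmes \cite{Kalmes}.

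\begin{theo}[Kalmes]\label{main}
For every $P\in\CC[X_1,X_2]$, each open set $\Omega\subset\R^2$ which is $P$-convex for supports is $P$-convex for singular supports.
\end{theo}

The proof in \cite{Kalmes}, the only one known to us, goes through H\"ormander's function $\sigma_P$. Results on localizations at infinity and on hypoellipticity \cite[Theorems 10.2.8 and 11.1.11]{Hoermander} are used there to show that in the plane $\sigma_P$ vanishes only in characteristic directions. The theorem on continuation of differentiability \cite[Corollary 11.3.7]{Hoermander} then carries smoothness into the exterior cones which $\Omega$ has by \cite[Theorem 10.8.3]{Hoermander}.

Of these results we keep only the last, which is a statement about supports alone. Singularities are controlled instead by an explicit parametrix which is smooth outside a suitable cone. Its construction requires only Puiseux series, Fourier inversion and Cauchy's theorem.

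The ingredients have a history. Zero-free regions of the shape (\ref{region}) below are those by which Shirota \cite{Shirota} characterized propagation of regularity in any dimension. Their link with fundamental solutions that are regular outside a cone is classical, see Fehrman \cite{Fehrman}, and so is the method of shifting the contour. Kawai \cite{Kawai} used such fundamental solutions for global real analytic solvability; for the plane see also Zampieri \cite{Zampieri}. The insight that in two variables only characteristic directions can obstruct smoothness is that of \cite{Kalmes}, and our last step, the translation of an exterior cone, is taken from \cite[Section 3]{Kalmes}, where it is attributed to H\"ormander. The point of this note is that in the plane Shirota's condition can be checked in a few lines for all non-characteristic directions, and that Theorem \ref{main} follows directly from it.

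Section 2 contains this verification, and section 3 the parametrix. In section 4 we deduce Theorem \ref{main}.

Our notation is that of \cite{Hoermander}; thus $D=-i\partial$ and $\hat\varphi(\zeta)=\int e^{-i\langle x,\zeta\rangle}\varphi(x)\,dx$. Theorem \ref{main} is trivial for constant $P$, so we let $P\in\CC[X_1,X_2]$ have degree $m\geq 1$ and principal part $P_m$. A line is {\it characteristic} if $P_m$ vanishes at its normal. We write $B(x,\rho)$ for the open disc with center $x$ and radius $\rho$, and for any $\Gamma\subset\R^2$ we put
\[\Gamma^\circ=\{x\in\R^2;\,\langle x,\theta\rangle\geq 0\mbox{ for all }\theta\in\Gamma\}.\]

\section{A Zero-Free Region}

Along the real axis, the imaginary part of a Puiseux series is either bounded or grows like a positive power. The following lemma exploits the gap between these two possibilities.

\begin{lem}\label{zerofree}
Let $\Theta\subset\R^2$ be a compact set on which $P_m$ has no zero. Then there are $\varepsilon\in(0,1)$ and $A\geq 1$ such that
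\begin{equation}\label{region}
|P(\xi+is\theta)|\geq 1\quad\mbox{whenever }\xi\in\R^2,\ \theta\in\Theta,\ A\leq s\leq|\xi|^\varepsilon.
\end{equation}
\end{lem}

{\sc Proof.} After a rotation we have $P_m(1,0)\neq 0$ and $P_m(0,1)\neq 0$. This persists if the coordinates are interchanged or their signs are changed, and (\ref{region}) persists if $\varepsilon$ is decreased or $A$ is increased. Hence it suffices to treat the sector $\xi_2\geq|\xi_1|$.

The polynomial $w\mapsto P(w,z)$ has degree $m$ and leading coefficient $a=P_m(1,0)$, and its zeros are $O(|z|)$ as $z\to\infty$. By Puiseux's theorem (see \cite[Appendix A.1, vol.\ II]{Hoermander}) there are therefore $p\in\N$ and $r>0$ such that for $\re z>r$
\begin{equation}\label{puiseux}
P(w,z)=a\prod_{j=1}^m\bigl(w-g_j(z)\bigr),\qquad g_j(z)=\sum_{k=-\infty}^{p}c_{j,k}\,z^{k/p},
\end{equation}
with convergent Laurent series in the principal value of $z^{1/p}$. In particular, $g_j'(z)\to c_{j,p}$ as $\re z\to\infty$. Comparing the terms of highest degree gives
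\begin{equation}\label{principal}
P_m(w,z)=a\prod_{j=1}^m(w-c_{j,p}\,z).
\end{equation}

Put $\varepsilon=1/(2p)$ and let $s\to\infty$. All estimates below are uniform with respect to $\theta\in\Theta$ and to the $\xi$ in our sector with $s\leq|\xi|^\varepsilon$. These $\xi$ satisfy $\xi_2\geq s^{2p}/2$. Integrating $g_j'$ from $\xi_2$ to $\xi_2+is\theta_2$, we see that at $(w,z)=\xi+is\theta$ the $j$-th factor in (\ref{puiseux}) has imaginary part
\[I_j=s\bigl(\theta_1-\theta_2\re c_{j,p}+o(1)\bigr)-\im g_j(\xi_2).\]
There are two cases.
\begin{itemize}
\item[i)] All of $c_{j,1},\ldots,c_{j,p}$ are real. Then $\im g_j(\xi_2)$ is bounded, while by (\ref{principal}) $|\theta_1-c_{j,p}\theta_2|$ has a positive lower bound on $\Theta$.
\item[ii)] One of $c_{j,1},\ldots,c_{j,p}$ is not real. Then $|\im g_j(\xi_2)|\geq b\,\xi_2^{1/p}\geq b\,s^2/2$ for some $b>0$ and all large $s$, while the first term of $I_j$ is $O(s)$.
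\end{itemize}
In both cases $|I_j|\to\infty$. Thus $|P(\xi+is\theta)|\geq|a|\prod_j|I_j|\geq 1$ for all sufficiently large $s$.\hfill$\square$

\section{A Parametrix with Singular Support in a Cone}

We now integrate $1/P$ over the lower edge of the region (\ref{region}). Regularity is read off after moving the integration to the upper edge.

\begin{prop}\label{parametrix}
Let $\Theta\subset\R^2$ be a non-empty compact convex set on which $P_m$ has no zero. Then there is $E\in\mathscr{D}'(\R^2)$ with $P(D)E-\delta\in C^\infty(\R^2)$ and $\singsupp E\subset-\Theta^\circ$.
\end{prop}

{\sc Proof.} Take $\varepsilon$ and $A$ from Lemma \ref{zerofree}, fix $\eta\in A\Theta$, and put $R=A^{1/\varepsilon}$ and $h(\xi)=|\xi|^\varepsilon-A$. By convexity, $\eta+t\theta\in(A+t)\Theta$ for $\theta\in\Theta$ and $t\geq 0$. So (\ref{region}) gives
\begin{equation}\label{lower}
|P(\xi+i\eta+it\theta)|\geq 1\quad\mbox{whenever }|\xi|\geq R,\ \theta\in\Theta,\ 0\leq t\leq h(\xi).
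\end{equation}
In particular, a distribution $E$ is defined by
\[E(\varphi)=\frac{1}{(2\pi)^2}\int_{|\xi|\geq R}\frac{\hat\varphi(-\xi-i\eta)}{P(\xi+i\eta)}\,d\xi,\qquad\varphi\in C_0^\infty(\R^2).\]
Replacing $\varphi$ by $P(-D)\varphi$ cancels the denominator. Fourier's inversion formula for $e^{-\langle\cdot,\eta\rangle}\varphi$ then shows that $\delta-P(D)E$ is the smooth function
\[x\mapsto\frac{1}{(2\pi)^2}\int_{|\xi|<R}e^{i\langle x,\xi+i\eta\rangle}\,d\xi.\]

It remains to prove that for each $\theta\in\Theta$ the distribution $E$ is smooth in the half-plane $H=\{x;\,\langle x,\theta\rangle>0\}$. Let $\varphi\in C_0^\infty(H)$ and $F(\zeta)=\hat\varphi(-\zeta)/P(\zeta)$. For the points $\zeta=\xi+i\eta+it\theta$ occurring in (\ref{lower}) we have $|e^{i\langle x,\zeta\rangle}|\leq e^{-\langle x,\eta\rangle}$ on $\supp\varphi$. The function $F$ is holomorphic near these points, and integration by parts gives $F(\zeta)=O(|\xi|^{-N})$ there for every $N$, uniformly in $t$.

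Write $\xi=\xi'+\sigma\theta$ with $\xi'\perp\theta$ and $\sigma\in\R$. For fixed $\xi'$, the condition $|\xi|\geq R$ describes either the whole $\sigma$-axis or two half-lines at whose end points $h=0$. By Cauchy's theorem in the single variable $\sigma$, we may therefore replace the path of integration in $E(\varphi)$ by $\sigma\mapsto\sigma+ih(\xi'+\sigma\theta)$. Integrating over $\xi'$ afterwards, we get
\[E(\varphi)=\frac{1}{(2\pi)^2}\int_{|\xi|\geq R}F(\gamma(\xi))\,J(\xi)\,d\xi,\]
where $\gamma(\xi)=\xi+i\eta+ih(\xi)\theta$, and where $J(\xi)=1+i\langle\theta,\nabla h(\xi)\rangle$ is bounded. Now consider
\[e(x)=\frac{1}{(2\pi)^2}\int_{|\xi|\geq R}\frac{e^{i\langle x,\gamma(\xi)\rangle}}{P(\gamma(\xi))}\,J(\xi)\,d\xi,\qquad x\in H.\]
On a compact subset of $H$ we have $\langle x,\theta\rangle\geq c>0$, so by (\ref{lower}) the $x$-derivatives of order $n$ of the integrand are $O(|\xi|^{n}e^{-c|\xi|^\varepsilon})$. Hence $e\in C^\infty(H)$, and $E=e$ in $H$ by Fubini's theorem.\hfill$\square$

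\begin{cor}\label{cone}
Let $\Gamma\subset\R^2$ be a non-empty convex set on which $P_m$ has no zero. If $u\in\mathscr{E}'(\R^2)$ and $x\in\singsupp u$, then $x+\Gamma^\circ$ meets $\singsupp P(-D)u$.
\end{cor}

{\sc Proof.} Put $f=P(-D)u$ and suppose the contrary. Then the open half-planes $\{y;\,\langle y-x,\theta\rangle<0\}$, $\theta\in\Gamma$, cover the compact set $\singsupp f$. Select a finite subcover, given by $\theta_1,\ldots,\theta_n$ with $n\geq 1$, and let $\Theta=\conv\{\theta_1,\ldots,\theta_n\}\subset\Gamma$. Then $x+\Theta^\circ$ misses $\singsupp f$.

Let $E$ be given by Proposition \ref{parametrix} for $\Theta$ and the polynomial $\xi\mapsto P(-\xi)$, whose principal part is $(-1)^mP_m$. As $u-E*f$ is smooth,
\[x\in\singsupp(E*f)\subset\singsupp f+\singsupp E\subset\singsupp f-\Theta^\circ,\]
which is a contradiction.\hfill$\square$

\section{Proof of Theorem \ref{main}}

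The hypothesis on $\Omega$ enters through the following part of H\"ormander's description of the plane sets which are $P$-convex for supports \cite[Theorem 10.8.3, vol.\ II]{Hoermander}. A convex cone is called {\it proper} if it contains no line.

\begin{theo}[H\"ormander]\label{supports}
Suppose that $P$ is not elliptic and that the open connected set $\Omega\subset\R^2$ is $P$-convex for supports. Then each $x_0\in\partial\Omega$ admits a closed proper convex cone $C\neq\{0\}$ such that $x_0+C$ is disjoint from $\Omega$ and every characteristic line through $x_0$ contains a second point of $x_0+C$.
\end{theo}

Given such a cone $C$, put
\begin{equation}\label{gamma}
\Gamma=\{\theta\in\R^2;\,\langle x,\theta\rangle>0\mbox{ for all }x\in C\setminus\{0\}\}.
\end{equation}
This set is convex, and since $C$ is closed, convex and proper, we have $\Gamma\neq\emptyset$ and $\Gamma^\circ=C$. A line through $x_0$ with normal in $\Gamma$ meets $x_0+C$ only at $x_0$. Hence $P_m$ has no zero on $\Gamma$.

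\medskip

{\sc Proof of Theorem \ref{main}.} For elliptic $P$ one can take $L=K$ by elliptic regularity. So let $P$ be non-elliptic, and assume first that $\Omega$ is connected. Given a compact $K\subset\Omega$, choose $\rho>0$ with $B(y,\rho)\subset\Omega$ for all $y\in K$. Then
\[L=\{x\in\conv K;\,B(x,\rho)\subset\Omega\}\]
is a compact subset of $\Omega$. Let $u\in\mathscr{E}'(\Omega)$ satisfy $\singsupp P(-D)u\subset K$, and let $x\in\singsupp u$. We show that $x\in L$.

Suppose that $x\notin\conv K$. Then the set of $\theta$ with $\langle y-x,\theta\rangle<0$ for all $y\in K$ is open and non-empty, so it contains some $\theta$ with $P_m(\theta)\neq 0$. This contradicts Corollary \ref{cone} for $\Gamma=\{\theta\}$.

Suppose that $B(x,\rho)\not\subset\Omega$. Since $x\in\Omega$, there is $x_0\in\partial\Omega$ with $|x_0-x|<\rho$. Take $C$ from Theorem \ref{supports}. Corollary \ref{cone}, applied to the set (\ref{gamma}), yields $y\in K$ with $y-x\in C$. The point $x_0+y-x$ then lies both in $x_0+C$ and in $B(y,\rho)\subset\Omega$, which is impossible. Thus $x\in L$.

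Finally, let $\Omega$ be arbitrary. A component $\Omega'$ of $\Omega$ meets every compact subset of $\Omega$ in a compact set. Therefore $\Omega'$ is $P$-convex for supports, and the above applies to $K\cap\Omega'$ and $u|_{\Omega'}\in\mathscr{E}'(\Omega')$. The resulting set $L$ is empty unless $\Omega'$ is one of the finitely many components which meet $K$. The union of these sets is the required compact subset of $\Omega$.\hfill$\square$

\medskip

The wave operator shows that Theorem \ref{main} fails for $d>2$, see \cite[Section 4]{Kalmes}. It also shows that our argument breaks down already at Lemma \ref{zerofree}.

\begin{example}
For $P(\xi)=\xi_1^2-\xi_2^2-\xi_3^2$ the vector $\theta=(0,0,1)$ is non-characteristic. Nevertheless $P(\xi+is\theta)=0$ for $\xi=(\lambda,\sqrt{\lambda^2+s^2},0)$ and all $s,\lambda>0$. Letting $\lambda\to\infty$ with $s=A$, we see that (\ref{region}) fails for every choice of $\varepsilon$ and $A$.
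\end{example}

\end{document}
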